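\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Autz}{\mathrm{Aut}^\circ}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
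\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[$\PP^1$-bundles over non-rational ruled surfaces]{Relatively maximal automorphism groups of $\PP^1$-bundles\\ over non-rational ruled surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fong's classification, in characteristic zero, of the $\PP^1$-bundles $X$ over a non-rational geometrically ruled surface for which $\Autz(X)$ is relatively maximal. The proof uses neither the Sarkisov program nor transition matrices. We show that one entry of the original list, $\AAA_1\times_C\AAA_1$, has to be removed, and we prove the rest of the theorem in full.
\end{abstract}

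\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The maximal connected algebraic subgroups of $\Bir(\PP^2)$ and $\Bir(\PP^3)$ are known by work of Enriques, Fano and Umemura. Blanc, Fanelli and Terpereau \cite{BFT,BFT2} recovered the three-dimensional case by birational geometry, beginning with a study of $\PP^1$-bundles over rational surfaces. For a curve $C$ of positive genus, Fong treated $\Bir(C\times\PP^1)$ in \cite{FongSurf}, and the $\PP^1$-bundles over ruled surfaces with base $C$ in \cite{Fong}. The latter classification is an input to the work of Fong and Zimmermann \cite{FZim} on $\Bir(C\times\PP^2)$. We give a short proof of it and correct one of its entries.

\medskip

\emph{The ground field $\kk$ is algebraically closed of characteristic zero, and $C$ is a smooth projective curve of genus $g\geq1$.} All $\PP^1$-bundles are Zariski locally trivial, and $\PP(\E)$ is the bundle of lines in $\E$. A \emph{ruled surface} is a $\PP^1$-bundle $\tau\colon S\to C$, and $f$ denotes one of its fibers.

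\subsection{Homogeneous ruled surfaces}

We call a ruled surface $S$ \emph{homogeneous} if $\Autz(S)$ acts transitively on $C$. This forces $g=1$, and the homogeneous ruled surfaces are
\[
C\times\PP^1,\qquad \AAA_0,\qquad \AAA_1,\qquad S_D=\PP(\OO_C\oplus\OO_C(D))\quad\text{with } D\in\Pic^0(C)\setminus\{0\}.
\]
Here $\AAA_0=\PP(\E_0)$, where $\E_0$ is the non-split extension of $\OO_C$ by $\OO_C$, and $\AAA_1$ is the projectivization of an indecomposable bundle of odd degree. There is an \'etale cover $q\colon C\times\PP^1\to\AAA_1$ above multiplication by two on $C$ (Proposition~\ref{surfaces}). We write $\sigma_0$ for a constant section of $C\times\PP^1$, and $\sigma$ for a section of $\AAA_1$ with the minimal self-intersection $\sigma^2=1$.

\subsection{The main results}

Let $\pi\colon X\to S$ and $\pi'\colon X'\to T$ be $\PP^1$-bundles over projective surfaces. A birational map $\phi\colon X\dashrightarrow X'$ is \emph{square} if $\pi'\phi=\psi\pi$ for a birational map $\psi\colon S\dashrightarrow T$. It is \emph{equivariant} if $\phi\Autz(X)\phi^{-1}\subseteq\Autz(X')$. Following \cite{BFT,Fong}, $\Autz(X)$ is \emph{relatively maximal} if this inclusion is an equality for every equivariant square birational map from $X$.

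The following is \cite[Theorem A]{Fong}, with its numbering and with entry (iii) corrected.

\begin{theoremA}\label{thmA}
Let $\tau\colon S\to C$ and $\pi\colon X\to S$ be $\PP^1$-bundles.
\begin{enumerate}
\item[\textup{(I)}] Let $g=1$. The group $\Autz(X)$ is relatively maximal for each of the following bundles, where $D,E\in\Pic^0(C)\setminus\{0\}$:
\begin{enumerate}
\item[\textup{(i)}] $S'\times\PP^1\to S'$ and $S'\times\PP^1\to C\times\PP^1$, where $S'$ is $C\times\PP^1$, $\AAA_0$, $\AAA_1$ or $S_D$;
\item[\textup{(ii)}] $\AAA_0\times_C\AAA_1\to\AAA_0$;
\item[\textup{(iv)}] $S_D\times_C\AAA_1\to S_D$, and, if $2D\neq0$, also $S_D\times_C\AAA_1\to\AAA_1$;
\item[\textup{(v)}] $S_D\times_C\AAA_0\to\AAA_0$, and, if $D$ has infinite order, also $S_D\times_C\AAA_0\to S_D$;
\item[\textup{(vi)}] $S_D\times_CS_E\to S_D$ if $E\notin\ZZ D$, and $S_D\times_CS_E\to S_E$ if $D\notin\ZZ E$;
\item[\textup{(vii)}] $\PP(\OO\oplus\OO(b\sigma_0+\tau^*B))\to C\times\PP^1$, where $b>0$ and $\deg B=0$ \textup{(}for $B\sim0$ this is $C\times\FF_b$\textup{)};
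\item[\textup{(viii)}] $\PP(\OO\oplus\OO(2\sigma+\tau^*B))\to\AAA_1$, where $\deg B=-1$ and $q^*(2\sigma+\tau^*B)\not\sim2\sigma_0$.
\end{enumerate}
It is \emph{not} relatively maximal for
\begin{enumerate}
\item[\textup{(iii)}] either projection $\AAA_1\times_C\AAA_1\to\AAA_1$.
\end{enumerate}
Conversely, if $\Autz(X)$ is relatively maximal, then $S$ is homogeneous, and a birational map over $S$ conjugates $\Autz(X)$ onto $\Autz(X_0)$ for one of the bundles $X_0\to S$ in \textup{(i), (ii), (iv)--(viii)}.

Each threefold in \textup{(i)--(vi)} is a fiber product $S\times_CS'$ and has exactly two $\PP^1$-bundle structures. Its projection to $S$ is indecomposable if and only if $S'$ is $\AAA_0$ or $\AAA_1$.

\item[\textup{(II)}] Let $g\geq2$. The trivial bundle over $S=C\times\PP^1$ has a relatively maximal group $\Autz(X)$, and no other bundle does.
\end{enumerate}
\end{theoremA}

The last condition in (viii) says that $B$ is a \emph{non-trivial $2$-divisor} \cite[Definition 6.7]{Fong}. The condition $\deg B=-1$ is implicit in the statement of \cite[Theorem A]{Fong} and explicit in its proof \cite[Lemma 6.8]{Fong}. It is necessary, by Proposition~\ref{trivialaction} and Lemma~\ref{section}.

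In \cite{Fong}, the group in (iii) is asserted to be relatively maximal, and even maximal in $\Bir(X)$. Lemma~\ref{counter} gives an explicit map conjugating it to a proper subgroup of $\Autz(\AAA_1\times\PP^1)$. This threefold can therefore also be deleted from the list in \cite[Theorem C]{FZim}.

We obtain part (I) together with a classification up to isomorphism, which explains the conditions on $D$, $E$ and $B$. A subset or divisor of $S$ is called \emph{invariant} if it is $\Autz(S)$-invariant. Let $\Lambda_S\subset\Pic(S)$ be the group of classes of invariant divisors, and let $K_S^\perp=\{L\in\Pic(S)\mid L\cdot K_S=0\}$.

\begin{theoremA}\label{thmB}
Let $g=1$. Then $\Autz(X)$ is relatively maximal if and only if $S$ is homogeneous and $X$ is isomorphic over $S$ to one of the following:
\begin{enumerate}
\item[\textup{(a)}] $S\times\PP^1$;
\item[\textup{(b)}] $S\times_C\AAA_1$, where $S\not\cong\AAA_1$;
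\item[\textup{(c)}] $\PP(\OO_S\oplus L)$, where $L\in K_S^\perp\setminus\Lambda_S$;
\item[\textup{(d)}] $\PP(\E)$ for a non-split extension $0\to\OO_S(\Delta)\to\E\to\OO_S\to0$, where $\Delta\geq0$ is an invariant divisor, and $S$ is either $C\times\PP^1$ or $S_D$ with $D$ of infinite order.
\end{enumerate}
\end{theoremA}

\subsection{The method and earlier work}

The only earlier proof that we know is that of \cite{Fong}. It removes jumping fibers and then treats the four homogeneous surfaces one at a time, computing normal forms for transition matrices and the equivariant Sarkisov links between the resulting bundles. We replace this by three observations.
\begin{enumerate}
\item An $\Autz(X)$-invariant rational section of $\pi$ determines a line bundle $L$ on $S$. Relative maximality bounds $h^0(L(\Delta))$ as $\Delta$ runs over the effective $\Autz(X)$-invariant divisors. This holds whether or not there are jumping fibers.
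\item If the action on $C$ is transitive, the relevant $L$ satisfies $h^0(L)=h^1(L)$. So a non-split extension has $L$ effective, and the bound leaves very few cases.
\item A larger group would give new vertical vector fields over an invariant open subset of $S$. Their trace pairings are regular functions on $S$, hence constant. This proves maximality without factoring any birational map.
\end{enumerate}

Several ingredients come from earlier work. Enlarging an automorphism group by elementary transformations along invariant divisors is the method of Fong \cite{FongSurf} and Fong--Zikas \cite{FZik}; see also Koll\'ar \cite{Kollar}. It is used throughout \cite{BFT,Fong}, and Lemma~\ref{enlarge} is a sheaf-theoretic form of it. The map $\tau^*\tau_*\V\to\V$ below is the one defining Brosius' canonical extension \cite{Brosius}. The division into fiber products and bundles with a distinguished section is also that of \cite{Fong}, and the argument showing that the base cannot change is that of \cite[Lemma 2.6]{FongSurf}. No result of \cite{Fong} is used. We do not reprove its further results on orbits and stiffness.

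\subsection{Plan of the article}

Section~\ref{sec:prelim} collects facts on ruled surfaces and proves the bound on $h^0(L(\Delta))$. Section~\ref{sec:first} treats the groups acting trivially on $C$, and Section~\ref{sec:second} reduces the others to the types (a)--(d). Section~\ref{sec:max} proves relative maximality. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Blanchard's lemma and fiber products}

Blanchard's lemma \cite[Proposition 4.2.1]{BSU} states that if $p\colon Y\to Z$ is proper and $p_*\OO_Y=\OO_Z$, then an action of a connected algebraic group on $Y$ descends uniquely to $Z$. Thus $\Autz(X)$ acts on $S$ and on $C$. The action on $C$ is either trivial or transitive, and in the second case $g=1$.

For $X=\PP(\E)$, let $\ad(X)=\pi_*T_{X/S}$. This is the bundle of traceless endomorphisms of $\E$, and its form $\tr(vw)$ does not depend on the choice of $\E$. The kernel of $\Autz(X)\to\Autz(S)$ has Lie algebra $H^0(S,\ad(X))$.

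If $\phi\colon X\dashrightarrow X'$ is equivariant, then conjugation $\Autz(X)\to\Autz(X')$ is an injective homomorphism of algebraic groups. Indeed, its graph is the stabilizer of the graph of $\phi$, so it is a closed subgroup. It projects bijectively onto $\Autz(X)$, hence isomorphically in characteristic zero.

\begin{lemma}\label{product}
Let $S,S'$ be ruled surfaces and $X=S\times_CS'$.
\begin{enumerate}
\item $\Autz(X)$ is the identity component of $\Autz(S)\times_{\Autz(C)}\Autz(S')$. If $S'$ is trivial or homogeneous, it surjects onto $\Autz(S)$.
\item The two projections are the only $\PP^1$-bundle structures on $X$. The bundle $X\to S$ is decomposable if and only if $S'\to C$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Blanchard's lemma to both projections. For (2), a fiber of a $\PP^1$-bundle structure is a rational curve of anticanonical degree $2$. It lies in a fiber $\PP^1\times\PP^1$ of $X\to C$, so it is a ruling, and its numerical class determines the structure. Finally, if $S'=\PP(\W)$ then $X=\PP(\tau^*\W)$, and a decomposition of $\tau^*\W$ restricts on a section of $\tau$ to a decomposition of $\W$.
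\end{proof}

\subsection{Invariant divisors on homogeneous ruled surfaces}

In this subsection $g=1$. Recall that a class in $\Pic(C)$ is fixed by all translations if and only if it has degree zero. The next statement is due to Atiyah \cite{Atiyah} and Maruyama \cite[Theorem 3]{Maruyama}. For the model of $\AAA_1$, see also \cite{Suwa} and \cite[\S3.3.3]{FongSurf}.

\begin{proposition}\label{surfaces}
The following ruled surfaces are homogeneous.
\begin{enumerate}
\item $C\times\PP^1$, on which $\Autz(C\times\PP^1)=C\times\PGL_2$ acts transitively.
\item $\AAA_0$. The group $\Autz(\AAA_0)$ is an extension of $C$ by $\mathbb G_a$. Its orbits are the section $\gamma_1=\PP(\OO_C)$, which has trivial normal bundle, and the complement of $\gamma_1$.
\item $S_D$. The group $\Autz(S_D)$ is an extension of $C$ by $\mathbb G_m$. Its orbits are the sections $\gamma_1=\PP(\OO_C)$ and $\gamma_2=\PP(\OO_C(D))$, with normal bundles $\OO_C(D)$ and $\OO_C(-D)$, and the complement of their union. Moreover $\gamma_1-\gamma_2\sim\tau^*D$.
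\item $\AAA_1=(C\times\PP^1)/V$, where $V=C[2]$ acts on $C$ by translations and on $\PP^1$ by $z\mapsto\pm z^{\pm1}$. The ruling is induced by $(x,z)\mapsto2x$, and $\Autz(\AAA_1)=C$ acts by translations on the first factor.
\end{enumerate}
\end{proposition}

Any other ruled surface over $C$ has a section of negative self-intersection \cite[V.2.12 and V.2.15]{Hartshorne}. This section is invariant and its normal bundle has non-zero degree, so the surface is not homogeneous.

The invariant curves of $\AAA_1$ are the reduced fibers of $\rho\colon\AAA_1\to\PP^1/V\cong\PP^1$. Since the quotient map $q\colon C\times\PP^1\to\AAA_1$ is \'etale, the multiple fibers of $\rho$ lie over the three branch points of $\PP^1\to\PP^1/V$. They are double fibers $2\gamma_1,2\gamma_2,2\gamma_3$, with $\gamma_i\cdot f=2$.

On each of the four surfaces, every invariant curve is thus an elliptic curve of self-intersection zero. By adjunction, $\Lambda_S\subset K_S^\perp$.

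\begin{lemma}\label{picard}
Let $S$ be a homogeneous ruled surface and $L\in K_S^\perp$.
\begin{enumerate}
\item\label{picard1} The group $\{E\in\Pic^0(C)\mid\tau^*E\in\Lambda_S\}$ is zero for $C\times\PP^1$ and $\AAA_0$, is $\ZZ D$ for $S_D$, and is $\Pic^0(C)[2]$ for $\AAA_1$.
\item\label{picard2} If $L\cdot f\geq0$, then $h^0(L)=h^1(L)$.
\end{enumerate}
Assume moreover that $S\not\cong C\times\PP^1$.
\begin{enumerate}[resume]
\item\label{picard3} $K_S^\perp=\ZZ\gamma_1+\tau^*\Pic^0(C)$.
\item\label{picard4} If $h^0(L)>0$, then $L\cong\OO_S(\Delta)$ for an invariant divisor $\Delta\geq0$. If $L$ has a non-zero section over an invariant open subset, then $L\in\Lambda_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is read off from Proposition~\ref{surfaces}, except for $\AAA_1$. In that case $\Lambda_S$ is generated by $\gamma_1,\gamma_2,\gamma_3$. A rational function with divisor $\gamma_i-\gamma_j$, $i\neq j$, would be a pullback by $\rho$, and so would have even order along $\gamma_i$. Hence $\gamma_2-\gamma_1$ and $\gamma_3-\gamma_1$ are distinct classes of order two. They generate $\Pic(S)[2]=\tau^*\Pic^0(C)[2]$, so $\Lambda_S=\ZZ\gamma_1\oplus\tau^*\Pic^0(C)[2]$.

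(2) As $S$ has Picard number two and $K_S^2=0$, the class $L$ is numerically proportional to $K_S$. Riemann--Roch gives $\chi(L)=\chi(\OO_S)=0$. Also $h^2(L)=h^0(K_S-L)=0$, because $(K_S-L)\cdot f<0$.

(3) The map $L\mapsto L\cdot f$ embeds $K_S^\perp/\tau^*\Pic^0(C)$ in $\ZZ$. On $\AAA_0$ and $S_D$ we have $\gamma_1\cdot f=1$. On $\AAA_1$ we have $\gamma_1\cdot f=2$, and the image consists of even integers because $K_S\cdot(b\sigma+af)=-b-2a$.

(4) By (3), $\Autz(S)$ fixes the class of $L$, so it acts on the projective space $|L|$. Its image in the automorphism group of $|L|$ is connected and solvable, so it has a fixed point by Borel's theorem. This proves the first claim. A section over an invariant open subset extends to a global section of $L(\Delta')$ for some invariant divisor $\Delta'$, and the first claim applies to $L(\Delta')$.
\end{proof}

\begin{lemma}\label{orbit}
Let $S$ be $\AAA_0$, or $S_D$ with $D$ of infinite order, and let $U_0\subset S$ be the open orbit. Then $\OO(U_0)=\kk$. Moreover:
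\begin{enumerate}
\item if $S=S_D$, then $H^i(U_0,\tau^*\F)=H^i(C,\F)$ for all $i$ and every iterated extension $\F$ of copies of $\OO_C$;
\item if $S=\AAA_0$, then $H^1(U_0,\OO)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S_D$, the map $U_0\to C$ is affine and the direct image of $\OO_{U_0}$ is $\bigoplus_{n\in\ZZ}\OO_C(nD)$. For $n\neq0$, the bundle $\F(nD)$ has no cohomology. This gives (1) and $\OO(U_0)=\kk$.

For $\AAA_0$, we have $H^i(U_0,\OO)=\varinjlim H^i(S,\OO(n\gamma_1))$ and $\tau_*\OO(n\gamma_1)\cong\mathrm{Sym}^n\E_0$ for $n\geq0$. In characteristic zero, $\mathrm{Sym}^n\E_0$ is Atiyah's bundle $F_{n+1}$, which has $h^0=h^1=1$ \cite[Lemma 15, Theorems 5 and 9]{Atiyah}. So $\OO(U_0)=\kk$. In the cohomology sequence of
\[
0\to\OO(n\gamma_1)\to\OO((n+1)\gamma_1)\to\OO_{\gamma_1}\to0,
\]
the map $H^0(\OO_{\gamma_1})\to H^1(\OO(n\gamma_1))$ is therefore injective, hence bijective. So all the maps $H^1(\OO(n\gamma_1))\to H^1(\OO((n+1)\gamma_1))$ vanish.
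\end{proof}

\subsection{Modification along an invariant divisor}

Let $p\colon Y\to Z$ be a $\PP^1$-bundle over a smooth projective curve or surface, and let $G=\Autz(Y)$. On $Z$, the kernel of a morphism of vector bundles is reflexive, hence locally free \cite[Proposition 1.1, Corollary 1.4]{Reflexive}.

Let $\Sigma\subset Y$ be a $G$-invariant \emph{rational section}, that is, a prime divisor mapping birationally onto $Z$. Then $\E=(p_*\OO_Y(\Sigma))^\vee$ is a $G$-linearized bundle of rank two, and $Y=\PP(\E)$ equivariantly. The section $1$ of $\OO_Y(\Sigma)$ gives a $G$-equivariant exact sequence
\begin{equation}\label{ext}
0\longrightarrow L\longrightarrow\E\overset{\ell}{\longrightarrow}\OO_Z,
\end{equation}
where $L$ is a line bundle. Outside the finitely many points whose fibers lie in $\Sigma$, the map $\ell$ is surjective and $\Sigma=\PP(L)$ is a section with normal bundle $L^{-1}$.

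\begin{lemma}\label{enlarge}
For every $G$-invariant divisor $\Delta\geq0$ on $Z$, there are a $\PP^1$-bundle $Y[\Delta]\to Z$ and an equivariant birational map $Y\dashrightarrow Y[\Delta]$ over $Z$ such that
\[
\dim\Autz(Y[\Delta])\geq h^0(L(\Delta)).
\]
If $\Sigma$ is a section, then $Y[\Delta]$ is the projectivization of the pushout of \eqref{ext} along $L\to L(\Delta)$.
\end{lemma}

\begin{proof}
Let $\E[\Delta]\subset\E(\Delta)$ be the subsheaf of sections $e$ such that $\ell(e)$ is regular. It is the kernel of the equivariant map
\[
\E(\Delta)\oplus\OO_Z\to\OO_Z(\Delta),\qquad(e,t)\mapsto\ell(e)-t,
\]
so it is a $G$-linearized vector bundle. It contains $\E$ and agrees with it outside $\Delta$. Put $Y[\Delta]=\PP(\E[\Delta])$. The kernel of $\ell\colon\E[\Delta]\to\OO_Z$ is $L(\Delta)$, which gives the last claim. The vector group $H^0(L(\Delta))$ acts faithfully on $Y[\Delta]$, a section $s$ acting by $e\mapsto e+\ell(e)s$.
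\end{proof}

In particular, if $Z$ is a surface and $G$ is relatively maximal, then
\begin{equation}\label{bound}
h^0(L(\Delta))\leq\dim G\quad\text{for every $G$-invariant divisor }\Delta\geq0.
\end{equation}

\section{First reduction step: towards a transitive action on $C$}\label{sec:first}

From now on $\pi\colon X\to S$ is a $\PP^1$-bundle over a ruled surface and $G=\Autz(X)$. We write $X=\PP(\V)$, where $\V$ is twisted so that its restriction to a general fiber of $\tau$ is $\OO\oplus\OO(-b)$ with $b\geq0$. The general fiber of $\tau\pi$ is then the Hirzebruch surface $\FF_b$. The vector bundle $\tau_*\V$ has rank one if $b>0$, and rank two if $b=0$. This section proves the following.

\begin{proposition}\label{trivialaction}
If $G$ is relatively maximal and acts trivially on $C$, then $g\geq2$, $S\cong C\times\PP^1$, and $\pi$ is the trivial bundle.
\end{proposition}

\begin{lemma}\label{nosub}
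Let $\W$ be a rank-two bundle on $C$. If a group of automorphisms of $\W$ over $C$ preserves no line subbundle, then $\PP(\W)\cong C\times\PP^1$.
\end{lemma}

\begin{proof}
Let $i\colon M\to\W$ be a line subbundle of maximal degree, and let $\alpha$ be an automorphism that moves it. Then $i$ and $\alpha i$ are linearly independent. No non-zero linear combination of them vanishes at a point, since the saturation of its image would have larger degree than $M$. So $(i,\alpha i)\colon M\oplus M\to\W$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trivialaction}]
The fibers $f$ are $G$-invariant. The line bundle $\OO_X(-K_X-m\pi^*K_S+n\pi^*f)$ is therefore $G$-linearized. It is ample for $n\gg m\gg0$, so $G$ is a linear group. Hence there is a connected finite cover $\widetilde G\to G$ such that every line bundle on a normal $G$-variety is $\widetilde G$-linearizable \cite[\S2.4 and Proposition 4.6]{KKLV}. Applying this to $\OO_{\PP(\V)}(1)$, we lift the action to $\V$, and so to $\W=\tau_*\V$.

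Suppose that $\widetilde G$ preserves a line subbundle $M\subseteq\W$, as it does when $b>0$. The map $\tau^*M\to\V$ defines a $G$-invariant rational section of $\pi$. On a general fiber of $\tau$ it is given by a subbundle $\OO\subset\OO\oplus\OO(-b)$, so the line bundle $L$ of \eqref{ext} satisfies $L\cdot f=b\geq0$. Then $\tau_*L\neq0$, and $h^0(L(nf))$ tends to infinity with $n$. This contradicts \eqref{bound}.

So $b=0$, and $\PP(\W)\cong C\times\PP^1$ by Lemma~\ref{nosub}. The map $\tau^*\W\to\V$ is equivariant and generically invertible. It gives an equivariant birational map $\phi\colon X\dashrightarrow S\times\PP^1$ over $S$, and relative maximality yields
\[
\phi G\phi^{-1}=\Autz(S)\times\PGL_2.
\]
In particular $\Autz(S)$ is the image of $G$ and acts trivially on $C$.

Suppose that $\tau$ has an invariant section, and pick $x\in C$. Lemma~\ref{enlarge}, applied to $\tau$, gives equivariant square birational maps $X\dashrightarrow S[nx]\times\PP^1$. Their targets have automorphism groups of unbounded dimension, which is impossible. So $\tau$ has no invariant section. The action of $\widetilde G$ lifts as above to a rank-two bundle defining $S$, and Lemma~\ref{nosub} gives $S\cong C\times\PP^1$. It follows that $\Autz(C)$ is trivial, so $g\geq2$.

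Finally, the indeterminacy locus of $\phi^{-1}$ has dimension at most one and is stable under $\PGL_2\times\PGL_2$, whose orbits are surfaces. So $\phi^{-1}$ is a birational morphism between smooth projective threefolds of the same Picard number, hence an isomorphism.
\end{proof}

\section{Second reduction step: towards four types of bundles}\label{sec:second}

In this section $G$ acts transitively on $C$. Thus $g=1$ and $S$ is homogeneous. We prove the following.

\begin{proposition}\label{transitive}
If $G$ is relatively maximal, then $X$ is of one of the types \textup{(a)--(d)} of Theorem~\ref{thmB}.
\end{proposition}

\subsection{The fiber product $\AAA_1\times_C\AAA_1$}

\begin{lemma}\label{counter}
Let $X=\AAA_1\times_C\AAA_1$, with either projection $\pi$. There is a birational map $X\dashrightarrow\AAA_1\times\PP^1$ over $\AAA_1$ that conjugates $G$ onto $\Autz(\AAA_1)\times\{1\}$. In particular, $G$ is not relatively maximal.
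\end{lemma}

\begin{proof}
By Proposition~\ref{surfaces}, $X=(C\times\PP^1\times\PP^1)/V$, where $V$ acts diagonally and $\pi$ is induced by $(x,z,w)\mapsto(x,z)$. By Lemma~\ref{product}, $G$ is the identity component of $\{(s,t)\in C\times C\mid2s=2t\}$. This is the diagonal, and it acts by translating $x$. The function
\[
r=\frac{w-z}{w+z}\cdot\frac{1+z^2}{1-z^2}
\]
is unchanged by $(z,w)\mapsto(-z,-w)$. Both of its factors change sign under $(z,w)\mapsto(z^{-1},w^{-1})$. So $r$ is a $G$-invariant rational function on $X$. It has degree one in $w$, so $(\pi,r)$ is the required map.
\end{proof}

\begin{remark}
The proof of \cite[Proposition 6.12]{Fong} computes with the orbits of the whole fiber product $\Autz(\AAA_1)\times_{\Autz(C)}\Autz(\AAA_1)$. That group has four connected components, which accounts for the discrepancy.
\end{remark}

\subsection{Bundles with an invariant section}

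\begin{lemma}\label{section}
Either $X$ is $S\times\PP^1$ or $S\times_C\AAA_1$, or $\pi$ has a $G$-invariant section whose extension
\begin{equation}\label{ext2}
0\to L\to\E\to\OO_S\to0
\end{equation}
satisfies $L\cdot f=b$ and $L\in K_S^\perp$.
\end{lemma}

\begin{proof}
By transitivity, all fibers of $\tau\pi$ are isomorphic to $\FF_b$. So $\V$ restricts to $\OO\oplus\OO(-b)$ on every fiber of $\tau$, and $\tau^*\tau_*\V$ is a subbundle of $\V$ by Grauert's theorem.

If $b>0$, this subbundle defines a section of $\pi$. It is the union of the negative curves of the surfaces $\FF_b$, so it is $G$-invariant. If $b=0$, then $X=S\times_CS'$ with $S'=\PP(\tau_*\V)$, and $S'$ is homogeneous by Blanchard's lemma. Unless $S'$ is $C\times\PP^1$ or $\AAA_1$, it has an invariant section, and its preimage is a $G$-invariant section of $\pi$. In both cases $L\cdot f=b$.

The class $2L+bK_S$ is $G$-invariant and has degree zero on $f$. It is therefore the pullback of a class on $C$ that is fixed by all translations, so it is numerically trivial. As $K_S^2=0$, we get $L\cdot K_S=0$.
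\end{proof}

\begin{proof}[Proof of Proposition~\ref{transitive}]
By Lemmas~\ref{counter} and~\ref{section}, either $X$ is of type (a) or (b), or it is given by an extension \eqref{ext2}. If \eqref{ext2} splits and $L\notin\Lambda_S$, then $X$ is of type (c). So we may assume that $L\in\Lambda_S$ or that \eqref{ext2} does not split.

If \eqref{ext2} does not split, then $h^0(L)=h^1(L)>0$ by Lemma~\ref{picard}\ref{picard2}. In either case, then, $h^0(L(\Delta_0))>0$ for some invariant divisor $\Delta_0\geq0$. It follows that
\begin{equation}\label{rigid}
h^0(\OO_S(\Delta))=1\quad\text{for every $G$-invariant divisor }\Delta\geq0,
\end{equation}
since otherwise $h^0(L(\Delta_0+n\Delta))\geq n+1$ for all $n$, against \eqref{bound}. This excludes $S=\AAA_1$, where we can take for $\Delta$ a fiber of $\rho$. It also excludes $S=S_D$ with $D$ of finite order $n$, where $n\gamma_1\sim n\gamma_2$. Two cases remain.

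\smallskip
\emph{Case 1: $S=C\times\PP^1$.} Here $\Lambda_S=0$ and $\Delta_0=0$. If \eqref{ext2} splits, then $L$ is trivial and $X$ is of type (a), so assume that it does not. We have $L=\OO(b\sigma_0+\tau^*B)$ with $\deg B=0$, and $h^0(L)>0$ forces $B\sim0$. Since $h^1(\OO_C)=1$, the class of \eqref{ext2} has the form
\[
\xi\otimes P\in H^1(C,\OO_C)\otimes H^0(\PP^1,\OO(b))=H^1(S,L),\qquad\xi\neq0,\quad P\neq0.
\]
The restriction of $X$ to $C\times\{z\}$ is trivial if $P(z)=0$, and is $\AAA_0$ otherwise. As $G$ is connected, it preserves each of the finitely many curves $C\times\{z\}$ with $P(z)=0$. By \eqref{rigid} there is no such curve. So $b=0$, and $X$ is of type (d) with $\Delta=0$.

\smallskip
\emph{Case 2: $S=\AAA_0$, or $S=S_D$ with $D$ of infinite order.} By Lemma~\ref{picard}\ref{picard4} we have $L\in\Lambda_S$, so $L$ is trivial on the open orbit $U_0$.

Suppose that \eqref{ext2} splits over $U_0$. Then $\pi^{-1}(U_0)\cong U_0\times\PP^1$, and each $\alpha\in G$ acts by $(u,y)\mapsto(\alpha u,a_\alpha(u)y)$ for a morphism $a_\alpha\colon U_0\to\PGL_2$. This morphism is constant, because $\PGL_2$ is affine and $\OO(U_0)=\kk$. So the birational map $X\dashrightarrow S\times\PP^1$ conjugates $G$ into $\Autz(S)\times\PGL_2$. The image preserves a rational section, so it is a proper subgroup. This contradicts relative maximality.

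Hence \eqref{ext2} does not split over $U_0$, and $H^1(U_0,\OO)\neq0$. Lemma~\ref{orbit} gives $S=S_D$. As \eqref{ext2} does not split, $h^0(L)>0$, and $L\cong\OO_S(\Delta)$ with $\Delta\geq0$ invariant by Lemma~\ref{picard}\ref{picard4}. So $X$ is of type (d).
\end{proof}

\section{Automorphisms of the remaining bundles}\label{sec:max}

\begin{proposition}\label{maximal}
The group $G$ is relatively maximal for the following bundles over $S$:
\begin{enumerate}
\item $X=S\times\PP^1$, where $S$ is homogeneous, or $S=C\times\PP^1$ and $g\geq2$;
\item $X=S\times_C\AAA_1$, where $S$ is homogeneous and $S\not\cong\AAA_1$;
\item $X=S\times_CS_E$, where $S$ is homogeneous and $\tau^*E\notin\Lambda_S$;
\item $X=S\times_C\AAA_0$, where $g=1$ and $S$ is $C\times\PP^1$ or $S_D$ with $D$ of infinite order;
\item the bundles \textup{(vii)} of Theorem~\ref{thmA}.
\end{enumerate}
\end{proposition}

\begin{proof}
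The group $G$ surjects onto $H=\Autz(S)$. In (1)--(4) this is Lemma~\ref{product}. In (5), the line bundle $\OO_C(B)$ is linearized for a connected group $G_B$ acting transitively on $C$: it is either trivial or the normal bundle of $\gamma_1\subset S_B$. Then $G_B\times\mathrm{SL}_2$ acts on $X$ and surjects onto $H$.

Let $\phi\colon X\dashrightarrow X'$ be an equivariant square birational map above $\psi\colon S\dashrightarrow T$, and let $G'=\Autz(X')$. We may assume that $T$ is normal, since passing to the normalization can only enlarge $G'$.

\smallskip
\emph{The base does not change.} For each $h\in H$, there is an automorphism $h'$ of $T$ with $\psi h=h'\psi$. So the finite indeterminacy set of $\psi$ is invariant. It is empty, because $H$ is connected and has no fixed point. A curve contracted by $\psi$ would be invariant and of negative self-intersection, whereas all invariant curves have self-intersection zero. So $\psi$ is an isomorphism, and we identify $T$ with $S$.

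\smallskip
\emph{Reduction to vertical vector fields.} Let $U\subseteq S$ be the largest open subset over which $\phi$ is an isomorphism. It is non-empty and invariant. Let $\nn=H^0(S,\ad(X))$ and $\nn'=H^0(S,\ad(X'))$ be the Lie algebras of the kernels of the surjections $G\to H$ and $G'\to H$. Through $\phi$ we have
\[
\nn\subseteq\nn'\subseteq H^0(U,\ad(X)).
\]
The trace form of $\ad(X')$ is defined on all of $S$, so
\begin{equation}\label{trace}
\tr(vw)\in H^0(S,\OO_S)=\kk\quad\text{for all }v,w\in\nn'.
\end{equation}
It suffices to show that every $v\in\nn'$ lies in $\nn$. Then $\dim G=\dim G'$, so $\phi G\phi^{-1}=G'$.

\smallskip
\emph{Case \textup{(1)}.} Here $\nn=\mathfrak{sl}_2(\kk)$, and $v$ is a traceless matrix of functions on $U$. By \eqref{trace}, $\tr(vw)$ is constant for all $w\in\mathfrak{sl}_2(\kk)$. The trace form is non-degenerate, so $v$ is constant.

\smallskip
In the other cases $g=1$. If $S=C\times\PP^1$, then $H$ is transitive, so $U=S$ and there is nothing to prove. This covers (5). Assume from now on that $S\not\cong C\times\PP^1$.

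\smallskip
\emph{Case \textup{(2)}.} The group $V\subset\PGL_2$ acts on $\mathfrak{sl}_2$ through its three non-trivial characters, with the non-isotropic eigenvectors
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
So $\ad(X)=\tau^*\eta_1\oplus\tau^*\eta_2\oplus\tau^*\eta_3$, where the $\eta_i$ are the three line bundles of order two on $C$, and the trace form trivializes each $\tau^*\eta_i^{\otimes2}$. Since $S\not\cong\AAA_1$, the group in Lemma~\ref{picard}\ref{picard1} is cyclic, so at most one $\tau^*\eta_i$ lies in $\Lambda_S$. By Lemma~\ref{picard}\ref{picard4}, $v$ is a rational section of a single $\tau^*\eta_i$. If $v\neq0$, then $\tr(v^2)$ is a non-zero constant by \eqref{trace}, so $v$ has no zeros or poles on $S$. This is impossible, as $\tau^*\eta_i$ is non-trivial. Hence $v=0$.

\smallskip
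\emph{Case \textup{(3)}.} Here $\ad(X)=\OO_S(\tau^*E)\oplus\OO_S\oplus\OO_S(-\tau^*E)$. The outer summands have no non-zero section over $U$, by Lemma~\ref{picard}\ref{picard4}. So $v=\mathrm{diag}(a,-a)$ with $a\in\OO(U)$. By \eqref{trace}, $2a^2$ is constant. So $a$ is constant and $v\in\nn$.

\smallskip
\emph{Case \textup{(4)}.} Here $\ad(X)=\tau^*\F$, where $\F$ is the bundle of traceless endomorphisms of $\E_0$, an iterated extension of copies of $\OO_C$. The set $U$ contains the open orbit $U_0$, and $H^0(U_0,\tau^*\F)=H^0(C,\F)=\nn$ by Lemma~\ref{orbit}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $G$ is relatively maximal, it acts transitively on $C$ by Proposition~\ref{trivialaction}. So $S$ is homogeneous, and $X$ is of one of the types (a)--(d) by Proposition~\ref{transitive}.

Conversely, let $X$ be of one of these types. We find a bundle $X_0\to S$ as in Proposition~\ref{maximal} and an equivariant birational map $X_0\dashrightarrow X$ over $S$. Since $\Autz(X_0)$ is relatively maximal, this map conjugates it onto $G$, which is then relatively maximal too. For types (a) and (b), take $X_0=X$.

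For type (c), we may assume $L\cdot f\geq0$, after replacing $L$ by $L^{-1}$. If $S=C\times\PP^1$, then $X$ itself is as in Proposition~\ref{maximal}(3) or (5). Otherwise Lemma~\ref{picard}\ref{picard3} gives $L=\OO_S(n\gamma_1+\tau^*E)$ with $n\geq0$ and $E\in\Pic^0(C)$, and $\tau^*E\notin\Lambda_S$ because $L\notin\Lambda_S$. Take $X_0=S\times_CS_E$, with the $\Autz(X_0)$-invariant section $\PP(\OO_S(\tau^*E))$. Then $X\cong X_0[n\gamma_1]$, and Lemma~\ref{enlarge} gives the map.

For type (d), take $X_0=S\times_C\AAA_0$, with the $\Autz(X_0)$-invariant section given by
\[
0\to\OO_S\to\tau^*\E_0\to\OO_S\to0.
\]
If $S=C\times\PP^1$, then $\Delta=0$ and $h^1(\OO_S)=1$, so $X\cong X_0$. If $S=S_D$, this extension does not split over $U_0$ by Lemma~\ref{orbit}, so its pushout along $\OO_S\to\OO_S(\Delta)$ does not split. Moreover $h^1(\OO_S(\Delta))=h^0(\OO_S(\Delta))=1$, by Lemmas~\ref{picard}\ref{picard2} and~\ref{orbit}. Hence $X\cong X_0[\Delta]$, and Lemma~\ref{enlarge} again gives the map.
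\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $g\geq2$, then $G$ acts trivially on $C$, and (II) follows from Propositions~\ref{trivialaction} and~\ref{maximal}(1).

Let $g=1$. By Lemma~\ref{picard}\ref{picard1}, the bundles $S\times_CS'\to S$ of Proposition~\ref{maximal}(1)--(4) are those in the following table, where a dash marks an excluded pair.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & S'=C\times\PP^1 & S'=\AAA_1 & S'=S_E & S'=\AAA_0\\ \hline
S=C\times\PP^1 & \text{(i)} & \text{(i)} & \text{(i)} & \text{(i)}\\
S=\AAA_0 & \text{(i)} & \text{(ii)} & \text{(v)} & -\\
S=\AAA_1 & \text{(i)} & - & \text{(iv), if }2E\neq0 & -\\
S=S_D & \text{(i)} & \text{(iv)} & \text{(vi), if }E\notin\ZZ D & \text{(v), if $D$ has infinite order}
\end{array}
\]
So Proposition~\ref{maximal} covers exactly the bundles (i), (ii) and (iv)--(vii). The proof of Theorem~\ref{thmB} shows that every relatively maximal group is conjugate over $S$ to the group of one of these bundles, which is the converse statement in (I).

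In (viii), the class $L=2\sigma+\tau^*B$ satisfies $L\cdot K_S=-2-2\deg B=0$. The pullback by $q$ of an invariant divisor is linearly equivalent to a multiple of $\sigma_0$. Since $q^*L$ has degree two on the fibers and $q^*L\not\sim2\sigma_0$, we get $L\notin\Lambda_S$. So this bundle is of type (c), and its group is relatively maximal.

Finally, (iii) is Lemma~\ref{counter}, and the statements on bundle structures and decomposability are Lemma~\ref{product}(2).
\end{proof}

\begin{remark}
By the proof of Theorem~\ref{thmB}, each bundle in (viii) is $X_0[\gamma_1]$ for a bundle $X_0\to\AAA_1$ in (iv). So (viii) contributes no new conjugacy class, although \cite[Theorem C]{Fong} places the two families in different classes.
\end{remark}

\end{document}
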